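\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nor}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isoperimetric comparison by circular arcs]{A short proof of the isoperimetric comparison theorem for curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Bryan showed that if the isoperimetric profile of a region moving by normalized curve shortening flow starts above that of a doubly symmetric convex region with four vertices, then it stays above. We give a short proof, by looking at a negative minimum of the difference of the squared profiles. Only circular arcs have to be varied, no small-area asymptotics or approximating barriers are needed, and the profile of the symmetric region is identified by a single rearrangement inequality.
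\end{abstract}

\maketitle

\section{Introduction}

A smooth family of closed plane curves $X(\cdot,t)$ moves by curve shortening flow if
\begin{equation}\label{eq:CSF}
\frac{\partial X}{\partial t}=-\kappa\nor,
\end{equation}
where $\kappa$ is the curvature and $\nor$ is the outward unit normal. Convex curves shrink to round points by the theorem of Gage and Hamilton \cite{GH}, and Grayson \cite{Gr} proved the same for all embedded curves. Later proofs of Grayson's theorem rest on estimates which keep the curve from collapsing: Hamilton \cite{Ha} controlled isoperimetric ratios, while Huisken \cite{Hu} and then Andrews and Bryan \cite{AB1} controlled the lengths of chords.

In \cite{AB}, Andrews and Bryan found a sharp estimate for the whole isoperimetric profile of the enclosed region. They showed that a lower bound by the profile of a convex region with two axes of symmetry and four vertices persists when both regions evolve. Their proof expands the profile at small areas, and uses a general second variation formula to compare it with strict subsolutions of a parabolic equation. It then classifies the circular arcs orthogonal to the boundary of the symmetric region, and discards one family of them by an instability argument. Finally it approximates the profile of that region by strict subsolutions, in two stages.

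Here we prove the same result (Theorem \ref{thm:main}) without these steps. Let $g(a)$ be half the squared profile of the symmetric region, and consider a set of area $a$ and relative perimeter $P$ at which $\frac12P^2-g(a)$ has a negative minimum. Its relative boundary turns through the same total angle $g'(a)$ as the symmetric arc enclosing area $a$, but is shorter. We use this observation twice. Under the flow, being shorter gives the favourable sign in the maximum principle, so no approximation of $g$ is required. In the symmetric region itself, a rearrangement inequality shows that being shorter is impossible, and this replaces the classification of arcs. The variations needed involve only circular arcs, and follow from the first variation of length and the theorem of turning tangents. Beyond basic properties of \eqref{eq:CSF}, we quote only the existence and regularity of isoperimetric regions, which \cite{AB} also takes as known.

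Several ingredients come from earlier work. The first-contact argument, the time variation, the symmetric arcs and the equation satisfied by $g$ are from \cite{AB}. Deducing connectedness from concavity goes back to \cite{SZ} and \cite{AB}. The squared profile was used by Kuwert \cite{Ku} for convex bodies, and together with the Gauss--Bonnet theorem by Morgan, Hutchings and Howards \cite{MHH} for surfaces. Wang and Wang \cite{WW} gave elementary proofs that the symmetric arcs stay inside the region and enclose increasing areas, and we borrow their triangle argument. They also compare turning angles at an extremum, but rely on \cite{AB} for the minimality of these arcs. In a static problem on surfaces, Xia and Zheng \cite{XZ} work at a minimum of the difference of two profiles and use a monotonicity in the length of the arc similar to ours.

\section{Notation and circular arcs}

A \emph{region} is a bounded open set $\Omega\subset\RR^2$ whose boundary is a smooth simple closed curve, traversed anticlockwise. For $K\subset\Omega$ we write $|K|$ for the area and $|\partial_\Omega K|$ for the perimeter relative to $\Omega$. The \emph{isoperimetric profile} is
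\[
\Psi(\Omega,a)=\inf\{|\partial_\Omega K|:\ K\subset\Omega,\ |K|=a\},\qquad 0<a<|\Omega|.
\]

Under \eqref{eq:CSF} the enclosed area decreases at the rate $2\pi$. If it is initially $\pi$, then $e^{t}X\bigl(\cdot,\frac12(1-e^{-2t})\bigr)$ encloses area $\pi$ at all times and solves the \emph{normalized flow}
\begin{equation}\label{eq:NCSF}
\frac{\partial X}{\partial t}=X-\kappa\nor.
\end{equation}
Every solution of \eqref{eq:NCSF} enclosing area $\pi$ arises in this way. Since $\Psi(c\Omega,c^2a)=c\Psi(\Omega,a)$, we can compare profiles under \eqref{eq:CSF} instead, and we do so until the final theorem.

Segments will count as circular arcs. An arc of length $L$ and constant curvature $k$ has \emph{turning} $\lambda=kL$, and is determined smoothly by its two ends and $\lambda\in(-2\pi,2\pi)$. Its chord length $d$ and the signed area $S$ between arc and chord satisfy
\begin{equation}\label{eq:chord}
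d=L\,\frac{\sin(\lambda/2)}{\lambda/2},\qquad S=d^2\,\frac{\lambda-\sin\lambda}{8\sin^2(\lambda/2)},
\end{equation}
with the limiting values at $\lambda=0$. Differentiating with $d$ fixed gives
\begin{equation}\label{eq:Q}
\frac{\partial S}{\partial\lambda}=Q(\lambda)L^2,\qquad\text{where}\quad Q(\lambda)=\frac{1-\frac\lambda2\cot\frac\lambda2}{\lambda^2}.
\end{equation}
For $|\lambda|\le\pi$ we have $0\le Q(\lambda)\le\frac18$, because $1-\frac12z^2\le\cos z\le z\cot z\le1$ for $|z|\le\frac\pi2$.

A \emph{cut} of $\Omega$ is a circular arc which lies in $\Omega$ except for its two ends, where it meets $\partial\Omega$ transversally. Parametrize $\partial\Omega$ by arc length as $X(u)$. A cut running from $X(u_+)$ to $X(u_-)$ has on its left a set bounded by the cut and $X([u_-,u_+])$. We denote the area of this set by $a$ and its two interior angles by $\beta_\pm$, and call the cut \emph{orthogonal} if $\beta_\pm=\frac\pi2$. The theorem of turning tangents says that
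\begin{equation}\label{eq:turning}
\beta_++\beta_-=\lambda+\int_{u_-}^{u_+}\kappa\,du.
\end{equation}

\begin{lemma}\label{lem:slide}
Along a smooth family of cuts with ends $X(u_\pm\pm s)$ and turning $\lambda(s)$,
\begin{equation}\label{eq:Ls}
LL_s=\lambda a_s+L(\cos\beta_++\cos\beta_-).
\end{equation}
At an orthogonal cut of the family,
\begin{equation}\label{eq:as}
a_s=L+Q(\lambda)L^2\lambda_s.
\end{equation}
\end{lemma}

\begin{proof}
The integral of the normal velocity over the cut is $a_s$, so \eqref{eq:Ls} is the first variation formula for length, multiplied by $L$. In \eqref{eq:as}, changing $\lambda$ with the ends fixed contributes the second term, by \eqref{eq:Q}. Moving the ends with $\lambda$ fixed agrees to first order with moving at unit speed through parallel arcs, since these all have the same turning. This contributes $L$.
\end{proof}

We use the following standard regularity theorem (see \cite{GMT,Gru} or \cite[Proposition 2.3]{BR}). If $K$ attains $\Psi(\Omega,a)$, then the closure of its relative boundary is a finite disjoint union of orthogonal cuts and circles in $\Omega$. Oriented with $K$ on their left, these all have the same curvature $k$.

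\begin{definition}
A continuous function $g$ on $[0,A]$ is \emph{admissible} if it is concave, $g(0)=0$, $g(A-a)=g(a)$, and on $(0,A)$ it is smooth with $|g'|<\pi$. Given such a function and a region $\Omega$ of area $A$, the \emph{deficit} of $K\subset\Omega$ is
\[
E(K)=\tfrac12|\partial_\Omega K|^2-g(|K|).
\]
\end{definition}

The deficit is unchanged when $K$ is replaced by its complement. By compactness and lower semicontinuity for sets of finite perimeter, it attains a minimum $m\le E(\emptyset)=0$. The inequality $\frac12\Psi(\Omega,\cdot)^2\ge g$ is equivalent to $m=0$.

\begin{lemma}\label{lem:min}
Suppose $E(K)=m<0$, and put $P=|\partial_\Omega K|$. Then $0<|K|<A$, and the relative boundary of $K$ consists of finitely many disjoint orthogonal cuts of a common curvature $k$, with $kP=g'(|K|)$.
\end{lemma}

\begin{proof}
Since $g(|K|)>0$ we have $0<|K|<A$. The set $K$ attains $\Psi(\Omega,|K|)$, so the regularity theorem applies. A normal variation supported in $\Omega$ changes $E$ at $kP-g'(|K|)$ times the rate at which it changes the area, so $kP=g'(|K|)$. In particular $|kP|<\pi$, which excludes complete circles.
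\end{proof}

\section{Comparison with subsolutions}

In this section $\Omega_t$, $0\le t\le T$, is a family of regions of area $A(t)$ whose boundaries form a smooth solution $X$ of \eqref{eq:CSF}. The function $g(a,t)$ is continuous for $0\le a\le A(t)$, smooth for $0<a<A(t)$, and admissible for each $t$. Primes denote derivatives in $a$. For $|\lambda|<\pi$ and $w\le0$ we set
\[
H(\lambda,w)=\frac{w}{1-Q(\lambda)w}+\lambda(\pi-\lambda),
\]
which is increasing in $w$.

Take an orthogonal cut of $\Omega_{t_0}$ with $\lambda=g'(a,t_0)$, and let $u$ be arc length at time $t_0$. We include the cut in the family of arcs with ends $X(u_\pm\pm s,t)$ and turning $\lambda(s,t)$, where $\lambda(s,t)$ is smooth and
\begin{equation}\label{eq:choice}
\lambda_s=g''a_s\qquad\text{at }(s,t)=(0,t_0).
\end{equation}
This can always be arranged, since by \eqref{eq:as} it amounts to
\begin{equation}\label{eq:choice2}
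L\lambda_s=\frac{L^2g''}{1-Q(\lambda)L^2g''}.
\end{equation}
By transversality, the arcs are cuts of $\Omega_t$ for $(s,t)$ near $(0,t_0)$.

\begin{lemma}\label{lem:heat}
For any such family, the deficit $E(s,t)=\frac12L^2-g(a,t)$ satisfies
\[
E_t-E_{ss}=H(g',L^2g'')-g_t\qquad\text{at }(0,t_0).
\]
\end{lemma}

\begin{proof}
Let $\kappa_\pm$ be the curvatures of $\partial\Omega_{t_0}$ at the two ends. At time $t_0$, equation \eqref{eq:Ls} gives
\[
E_s=(\lambda-g')a_s+L(\cos\beta_++\cos\beta_-).
\]
At $s=0$ the factor $\lambda-g'$ vanishes together with its derivative, and $\beta_\pm=\frac\pi2$. Hence by \eqref{eq:turning},
\[
E_{ss}=-L(\beta_++\beta_-)_s=-L(\lambda_s+\kappa_++\kappa_-).
\]
Now vary $t$, and let $I$ be the integral of the normal velocity over the cut. The ends move into the cut with speeds $\kappa_\pm$, so $LL_t=\lambda I-L(\kappa_++\kappa_-)$. By \eqref{eq:CSF} and \eqref{eq:turning}, $a_t=I-\int_{u_-}^{u_+}\kappa\,du=I-(\pi-\lambda)$. Since $g'=\lambda$, we obtain
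\[
E_t=\lambda(\pi-\lambda)-L(\kappa_++\kappa_-)-g_t.
\]
Subtract the two formulas and use \eqref{eq:choice2}.
\end{proof}

\begin{theorem}\label{thm:sub}
Suppose that $g_t\le H(g',2gg'')$ for $0<a<A(t)$ and $0<t\le T$. If $\frac12\Psi(\Omega_t,\cdot)^2\ge g(\cdot,t)$ holds at $t=0$, then it holds for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Let $m(t)$ be the minimum of the deficit at time $t$, so that $m(0)=0$. The function $m$ is continuous. Indeed, minimizers have perimeter at most $\sqrt{2\max g}$, and a smooth family of diffeomorphisms $\bar\Omega_0\to\bar\Omega_t$ transports them between nearby times with uniformly small changes in area and perimeter.

By compactness and embeddedness there is $\delta>0$ such that, for every $t$, any two points of $\partial\Omega_t$ less than $\delta$ apart have normals with nonnegative inner product. Fix $0<\eps<\delta^2/(1+T)$. It suffices to show that $m(t)>-\eps(1+t)$ for all $t$, since $\eps$ may then be sent to zero. If this fails, there is a first time $t_0>0$ with $m(t_0)=-\eps(1+t_0)$, and $-\delta^2<m(t_0)<0$. Let $K$ be a minimizer at that time, with $P$ and $k$ as in Lemma \ref{lem:min}.

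We first show that $K$ is bounded by a single cut. Two or more disjoint cuts divide $\Omega_{t_0}$ into pieces whose adjacency graph is a tree, and this tree has at least two leaves. So some piece $K_1$ is bounded by just one cut, of length $L_1\le P/2$. The turning of this cut satisfies $|kL_1|<\frac\pi2$. The normals to $\partial\Omega_{t_0}$ at its ends therefore have inner product $-\cos(kL_1)<0$, and hence $P-L_1\ge L_1\ge\delta$. Passing to the complement of $K$ if necessary, we may assume $K_1\subset K$. Then $K_2=K\setminus K_1$ has relative perimeter $P-L_1$. A concave function vanishing at zero is subadditive, so
\[
E(K)\ge E(K_1)+E(K_2)+L_1(P-L_1)\ge2m(t_0)+\delta^2>m(t_0),
\]
which is impossible.

Thus $K$ is bounded by one orthogonal cut, with $\lambda=g'$ and $L^2<2g$. Since $g''\le0$ we have $L^2g''\ge2gg''$, and Lemma \ref{lem:heat} gives
\[
E_t-E_{ss}\ge H(g',2gg'')-g_t\ge0\qquad\text{at }(0,t_0).
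\]
But $E(s,t)\ge-\eps(1+t)$ for $t\le t_0$, with equality at $(0,t_0)$. This forces $E_t\le-\eps$ and $E_{ss}\ge0$ there, a contradiction.
\end{proof}

\section{The profile of a symmetric convex region}

We call a region $\Theta$ a \emph{model} if it is symmetric in both coordinate axes, and its curvature is positive and nonincreasing along the open boundary arc from the positive $x$ axis to the positive $y$ axis. Every convex region with these symmetries and exactly four vertices is a model, possibly after a quarter turn. Indeed, symmetry places four vertices on the axes, so the curvature is strictly monotone between them.

Parametrize the upper half of $\partial\Theta$ by arc length as $(x(s),y(s))$, $0\le s\le\ell$, starting on the positive $x$ axis. Let $\theta(s)\in[0,\pi]$ be the angle of the outward normal, so that $x_s=-\sin\theta$, $y_s=\cos\theta$ and $\theta_s=\kappa$. For $0<s<\ell$, let $\sigma_s$ be the circular arc from $(x,y)$ to $(x,-y)$ with turning $\lambda(s)=\pi-2\theta(s)$. It is orthogonal to $\partial\Theta$ at both ends. We write $L(s)$ for its length.

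\begin{theorem}\label{thm:model}
Each $\sigma_s$ is a cut of the model $\Theta$, and the area $a(s)$ on its left has $a_s>0$. The formula $g(a(s))=\frac12L(s)^2$ defines an admissible function on $[0,|\Theta|]$, with $g'(a(s))=\lambda(s)$, and $g=\frac12\Psi(\Theta,\cdot)^2$.
\end{theorem}

\begin{proof}
The arc $\sigma_{\ell-s}$ is the mirror image of $\sigma_s$, so for the first two claims we may take $s\le\ell/2$. The monotonicity of $\kappa$ gives
\begin{equation}\label{eq:xy}
\kappa y\le\int_0^s\kappa\cos\theta\,ds'=\sin\theta,\qquad
\kappa x\ge\int_s^{\ell/2}\kappa\sin\theta\,ds'=\cos\theta.
\end{equation}
Hence $0\le x-y\cot\theta\le x$, and the point $(x-y\cot\theta,0)$ lies in $\Theta$. This is where the tangents at the ends of $\sigma_s$ meet. The arc lies in the triangle spanned by this point and its ends, so by convexity it is a cut.

By \eqref{eq:chord} and \eqref{eq:xy}, $\kappa L\le\lambda\cot\frac\lambda2\le2$. Since $\lambda_s=-2\kappa$ and $Q\le\frac18$, equation \eqref{eq:as} yields
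\[
a_s=L\bigl(1-2Q(\lambda)\kappa L\bigr)\ge L/2>0.
\]
As $s\to0$, both $a$ and $L$ tend to zero. So $g$ is well defined, continuous and symmetric on $[0,|\Theta|]$, vanishes at the ends and is smooth between them. By \eqref{eq:Ls} we have $g'=\lambda$, which is decreasing and lies in $(-\pi,\pi)$. Thus $g$ is admissible. The cuts $\sigma_s$ show that $\frac12\Psi(\Theta,\cdot)^2\le g$.

For the reverse inequality, suppose that the deficit has a negative minimum at $K$, and let $P$ and $k$ be as in Lemma \ref{lem:min}. Passing to the complement if necessary, we have $|K|=a(s)$ with $s\le\ell/2$. Then $kP=\lambda=\pi-2\theta$, where $\lambda=\lambda(s)\ge0$ and $\theta=\theta(s)$. Choose any one of the cuts bounding $K$, and let $d$ be its chord length. Its turning lies in $[0,\lambda]$. By \eqref{eq:turning}, the normal angle along the part of $\partial\Theta$ on its left therefore sweeps out an interval $[\phi-\theta_1,\phi+\theta_1]$ with $\theta\le\theta_1\le\frac\pi2$.

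Let $r=1/\kappa$, regarded as a function of the normal angle. It is integrable, even, $\pi$-periodic, and nondecreasing on $[0,\frac\pi2]$ (the value $r(\frac\pi2)=\infty$ is allowed). Projecting the chord onto the tangent direction at normal angle $\phi$, we find
\begin{equation}\label{eq:rearr}
d\ge\int_{-\theta}^{\theta}r(\phi+\psi)\cos\psi\,d\psi\ge\int_{-\theta}^{\theta}r(\psi)\cos\psi\,d\psi=2y(s).
\end{equation}
To see the second inequality, let $0\le b\le\frac\pi2$. On the circle $\RR/\pi\ZZ$, every value of $r$ outside $[-b,b]$ is at least as large as every value inside, so $\int_{-b}^br(\phi+\psi)\,d\psi\ge\int_{-b}^br(\psi)\,d\psi$. Take $b=\min\{\theta,\arccos h\}$ and integrate over $h\in[0,1]$.

Now prolong the chosen cut along its circle or line until it has length $P$. Its turning becomes $\lambda<\pi$, so its chord has not become shorter. By \eqref{eq:chord} and \eqref{eq:rearr},
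\[
P\,\frac{\sin(\lambda/2)}{\lambda/2}\ge d\ge2y(s)=L(s)\,\frac{\sin(\lambda/2)}{\lambda/2}.
\]
Hence $P\ge L(s)$, which contradicts $E(K)<0$.
\end{proof}

\section{Model solutions and the comparison theorem}

It remains to see that evolving models supply the functions required in Theorem \ref{thm:sub}.

\begin{theorem}\label{thm:solution}
Let $\Theta_t$, $0\le t\le T$, evolve smoothly by \eqref{eq:CSF}, with $\Theta_0$ a model. Then every $\Theta_t$ is a model. The function $g(a,t)=\frac12\Psi(\Theta_t,a)^2$ is continuous for $0\le a\le|\Theta_t|$, and for $0<a<|\Theta_t|$ it is a smooth solution of $g_t=H(g',2gg'')$.
\end{theorem}

\begin{proof}
Choose the initial parametrization to respect both reflections. By uniqueness, so does the solution $X(\cdot,t)$. With $s$ denoting arc length, the standard evolution equations \cite{GH} give
\[
\partial_t\kappa=\kappa_{ss}+\kappa^3,\qquad\partial_t(\kappa_s)=(\kappa_s)_{ss}+4\kappa^2\kappa_s.
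\]
By the first, $\kappa>0$ for $t>0$. By symmetry $\kappa_s=0$ on the axes, so the maximum principle for the second preserves $\kappa_s\le0$ in the first quadrant. Thus $\Theta_t$ is a model.

The lengths and areas in Theorem \ref{thm:model} depend smoothly on the endpoint and on $t$, and continuously up to the $x$ axis. Since $a_s>0$, the function $g$ has the stated regularity. Near any one of them, the symmetric cuts with ends $X(\pm u,t)$ form a family as in Lemma \ref{lem:heat}, with \eqref{eq:choice} holding because $\lambda=g'(a,t)$ identically. Along this family $L^2=2g$ and $E\equiv0$, so the lemma gives $g_t=H(g',2gg'')$.
\end{proof}

\begin{theorem}[Andrews--Bryan]\label{thm:main}
Let $\Omega_t$ and $\Theta_t$, $0\le t<T$, be regions of area $\pi$ whose boundaries are smooth embedded solutions of the normalized flow \eqref{eq:NCSF}. Suppose that $\Theta_0$ is convex, is symmetric in both coordinate axes and has exactly four vertices, or more generally that it is a model. If $\Psi(\Omega_0,a)\ge\Psi(\Theta_0,a)$ for all $a\in(0,\pi)$, then
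\[
\Psi(\Omega_t,a)\ge\Psi(\Theta_t,a)\qquad\text{for all }a\in(0,\pi)\text{ and }t\in[0,T).
\]
\end{theorem}

\begin{proof}
Undo the normalization. This gives two solutions of \eqref{eq:CSF} with equal areas at each time. By Theorems \ref{thm:model} and \ref{thm:solution}, half the squared profile of the second satisfies the hypotheses of Theorem \ref{thm:sub} for the first, on every compact time interval starting at $0$.
\end{proof}

The curvature bound deduced in \cite{AB} also follows without a full expansion of the profile of $\Omega_t$.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, $\max_{\partial\Omega_t}\kappa\le\max_{\partial\Theta_t}\kappa$.
\end{corollary}

\begin{proof}
Fix $t$ and let $\kappa_0=\max_{\partial\Theta_t}\kappa$. In the model, $\theta\sim\kappa_0s$ and $a\sim\frac\pi2s^2$ as $s\to0$. Integrating $g'=\pi-2\theta$ gives
\[
g(a)=\pi a-\tfrac{2\pi}{3}\kappa_0\,(2a/\pi)^{3/2}+o(a^{3/2}).
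\]
Take a point of $\partial\Omega_t$ with curvature $\kappa$, and join the boundary points at arc length $s$ on either side of it by an inward semicircle. For small $s$ this is a cut, with $\frac12L^2=\pi S$ and $a=S+\frac23\kappa s^3+o(s^3)\sim\frac\pi2s^2$. So $\frac12L^2$ has the same expansion as $g(a)$, with $\kappa$ in place of $\kappa_0$. Since $\frac12L^2\ge g(a)$, we conclude that $\kappa\le\kappa_0$.
\end{proof}

For the application to the Angenent oval, and for the separate exterior comparison which completes the proof of Grayson's theorem, we refer to \cite{AB}.

\end{document}
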